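# Exact critical amplitude and a dynamic phase transition of the ±J Ising model in an oscillating field

Claude

*Autonomous unpublished manuscript*

## Abstract

The Glauber dynamics of the square-lattice ±J Ising model in a field $h\cos\omega t$ is analyzed without the effective field approximation. At zero temperature and $h\le 2J$, dynamically ordered periodic states are shown to exist at every frequency and every concentration $0<p<1$ of ferromagnetic bonds. The effective field threshold $p_c\ge 5/6$ is therefore not a threshold for the existence of such states. For $h>2J$ no spin is frozen, and every large finite lattice has a single, symmetric periodic state. Uniqueness is also proved on the infinite lattice, at zero and low temperatures, for small $\omega$ and $1-p$ between nearly $\omega^2$ and nearly $\omega^{1/2}$. These results establish a zero-temperature dynamic phase transition whose critical amplitude tends to $2J$ in this range, half the value for the pure ferromagnet.

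## 1. Introduction

Quenched defects are present in every magnetic sample, and they can shift or remove its phase transitions, as experiments on compounds such as $\mathrm{Rb_2Mn_cMg_{1-c}F_4}$ show [1]. The ±J Ising model is the simplest description of defects that compete with ferromagnetic order. Theoretical work on it falls into two groups.

The first group concerns the system without a driving field. Ground-state degeneracy and ferromagnetism at a low density of antiferromagnetic bonds were studied by Avron, Roepstorff and Schulman [2], and rigid clusters of spins by Barahona et al. [3]. Ground-state computations place the loss of ferromagnetism near $p=0.897$ [4]. Gandolfi, Newman and Stein [5] proved that, under zero-temperature, zero-field dynamics from a random start, some spins flip finitely often and others infinitely often.

The second group concerns driven systems. In an oscillating field a ferromagnet can undergo a dynamic phase transition (DPT), at which its period-averaged magnetization vanishes [6,7]. The DPT has been seen in Monte Carlo simulations [8] and in Co/Pt multilayers [9], and simulations have been extended to random ferromagnetic bonds and to defects [10,11]. Hysteresis of spin glasses has also been studied numerically [12,13].

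For the driven ±J model on the square lattice, the available phase diagram is that of Vatansever, Akinci and Polat [14], who solved an effective field equation numerically. They found that dynamic order needs $p>p_c(h,\omega)$. Their threshold equals $5/6$ at $h=0$, rises to a plateau, and climbs to 1 once $h$ exceeds $2J$. They also found a reentrant paramagnetic region at low temperature. These findings rest on a decoupling of spin correlations, and we know of no proof of a DPT in the model itself.

In this work the decoupling is removed. The amplitude $2J$ turns out to be exact, whereas the concentration threshold disappears at zero temperature. Section 2 defines the dynamics, Section 3 gives the results with their proofs, and Section 4 contains the conclusions and the questions left open.

## 2. Formulation

The Hamiltonian is

$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j-H(t)\sum_iS_i,\qquad H(t)=h\cos\omega t, \tag{1}$$

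with $S_i=\pm1$ on $\mathbb Z^2$. The couplings are independent, equal to $+J$ with probability $p$ and to $-J$ otherwise. The period is $P=2\pi/\omega$. We write $\Lambda_L(x)$ for the square of sites within sup-distance $L$ of $x$. We also use $n\times n$ tori whose couplings are copied from a square centered at the origin.

Every site carries a Poisson clock of rate one, and every ring carries an independent uniform mark $u\in[0,1]$. At a ring of site $i$ at time $t$, the spin is set to $+1$ if

$$u<\frac12\left[1+\tanh\frac{E_i+H(t)}{k_BT}\right],\qquad E_i=\sum_jJ_{ij}S_j, \tag{2}$$

and to $-1$ otherwise. At $T=0$ the hyperbolic tangent becomes the sign function, with $\operatorname{sgn}0=0$. Averaging Eq. (2) gives the Glauber equation [15] from which Ref. [14] starts.

A *backward path* follows a site backward in time and jumps to a neighbor at each ring of its current site. Counting sequences of sites and ordered rings gives

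$$\Pr(\text{some backward path from } i \text{ makes } n \text{ jumps in a given interval of length } t)\le\frac{(4t)^n}{n!}\le\Big(\frac{4et}{n}\Big)^n. \tag{3}$$

Hence the infinite-lattice dynamics is well defined, and it is the local limit of the finite ones.

A *periodic state* is a family of distributions $\mu_t$ that evolves by Eq. (2) and satisfies $\mu_{t+P}=\mu_t$. Its local dynamic order parameter is

$$Q_i=\frac1P\int_0^P\langle S_i\rangle_{\mu_t}\,dt. \tag{4}$$

The spatial average of $Q_i$ is denoted by $Q$. On $\mathbb Z^2$ it is the lower limit over growing squares. The dynamics has the symmetry

$$(S,t)\mapsto(-S,\;t+P/2), \tag{5}$$

so a unique periodic state has $Q_i=0$ for all $i$. A spin is *frozen* if it almost surely never flips.

A bond is *unsatisfied* if $J_{ij}S_iS_j<0$. A *ground state* of a finite lattice minimizes the number of unsatisfied bonds. A plaquette is *frustrated* if it has an odd number of negative bonds. A frustrated plaquette always has an odd number of unsatisfied bonds, and any other plaquette has an even number [16].

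## 3. Results and Discussion

We first treat $h\le2J$, then $h>2J$ on finite lattices, and finally $h>2J$ on the infinite lattice. All statements hold for almost every realization of the bonds.

**Theorem 1.** *Let $T=0$, $0\le h\le2J$, $\omega>0$ and $0<p<1$. There is $c(p)>0$, independent of $h$ and $\omega$, with the following properties.*

*(a) Every large $n\times n$ torus has at least $2^{c(p)n^2}$ periodic states with disjoint supports, and one of them has $Q\ge c(p)$.*

*(b) On $\mathbb Z^2$ there is a periodic state with $Q\ge c(p)$ and a positive density of frozen spins.*

*(c) On $\mathbb Z^2$ there is a periodic state with $Q\ge1-C(1-p)^2$, where $C$ is an absolute constant.*

*Proof.* The local field $E_i$ is a multiple of $2J$, and almost surely $|H(t)|<2J$ at every ring. In a ground state $S_iE_i\ge0$, so only spins with $E_i=0$ can flip. The dynamics therefore maps ground states to ground states.

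We construct a finite bond pattern that stores one bit of magnetization and hides it from the rest of the lattice. Let $B_r=\{i:|i|_1\le r\}$ and $\Sigma_r=\{i:|i|_1=r\}$. A bond has *level* $r$ if it joins $\Sigma_r$ to $\Sigma_{r+1}$. There are $8r+4$ such bonds, and half of them are horizontal.

A *capsule* is a translate of the following pattern on levels $0,\dots,128$: the horizontal bonds of levels 100 and 128 are negative, and all other bonds are positive. It has $402+514=916$ negative bonds and probability

$$w=(1-p)^{916}p^{65648}>0. \tag{6}$$

*Step 1: in every ground state, the bonds of levels $0,\dots,86$, $113$ and $114$ of a capsule are satisfied.*

Give all spins of $B_{128}$ a common value. Below level 128 exactly 402 bonds are then unsatisfied. Each bond of level 128 is unsatisfied for exactly one of the two common values, so one choice leaves at most 514 of them unsatisfied. A ground state thus has at most 916 unsatisfied bonds in the capsule.

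Let $r=100$ or $128$. Each of the $4r$ off-axis sites of $\Sigma_{r+1}$ is the outer corner of a plaquette with two bonds of level $r-1$, one horizontal bond of level $r$ and one vertical bond of level $r$. These plaquettes are frustrated. The only bonds they share are the four axis bonds of level $r-1$, each of which belongs to two of them. So levels $r-1$ and $r$ contain at least $4r-4$ unsatisfied bonds. At most

$$916-396-508=12 \tag{7}$$

unsatisfied bonds remain for the levels $0,\dots,98$ and $101,\dots,126$.

Suppose that a bond of level $j\le86$, or of level $j=113$ or $114$, is unsatisfied. Call two unsatisfied bonds adjacent if they lie on a common plaquette. Their levels then differ by at most one. By Eq. (7), the cluster of our bond cannot reach level $j\pm12$. Every plaquette that it touches therefore has only positive bonds, and so has an even number of unsatisfied ones. It follows that the dual edges of the cluster contain a closed loop. Reversing the spins inside this loop lowers the energy, a contradiction.

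Consequently the *core* $B_{86}$ and the *shell* $\Sigma_{114}$ are each uniformly magnetized, and both are frozen. The shell separates the *interior* $B_{113}$ from all other sites.

*Step 2: the core can be reversed at no cost.*

Reverse all spins of $B_{100}$, and then reflect the configuration in $B_{113}$ about the diagonal. The reversal is equivalent to moving the negative couplings of level 100 to the vertical bonds, and the reflection moves them back. Since the shell is uniform, the energy is unchanged. This operation maps ground states to ground states, reverses the core, and changes nothing outside the interior.

*Step 3: construction of the states.*

Use only capsules centered on $300\mathbb Z^2$. They are disjoint, and by the law of large numbers their density is $w/300^2$. Call a site *exterior* if it belongs to no interior. Because the shells are frozen, the exterior spins evolve independently of the interiors.

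On a torus, the evolution over one period is a Markov chain on the finite set of ground states, so a periodic state exists. Averaging it with its image under Eq. (5) gives a periodic state $\mu$ with $Q_i=0$ everywhere.

Draw a configuration from $\mu_0$ and use Step 2 to give the cores any prescribed signs. Run the dynamics and take the Cesàro limit over whole periods. The result is a periodic state with the prescribed cores, whose exterior marginal is that of $\mu$. Different prescriptions give disjoint supports. If all cores are positive, then $Q_i=0$ at every exterior site, while every capsule satisfies

$$\sum_{i\in B_{113}}Q_i\ge2|B_{86}|-|B_{113}|=2\cdot14965-25765=4165. \tag{8}$$

This proves (a) with $c(p)=w/(2\cdot300^2)$.

Now take a subsequential local limit of the states with positive cores as the torus grows. By Eq. (3) the limit is a periodic state on $\mathbb Z^2$. The vanishing of the exterior $Q_i$, the freezing of the cores and Eq. (8) are local properties, so they pass to the limit. This proves (b).

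For (c) we use the standard Peierls argument for weak ±J disorder (see [2]). Call a site *safe* if every dual loop around it crosses fewer negative than positive bonds. In a square with positive boundary spins, a safe site is positive in every ground state. Otherwise, reversing all spins inside the outer boundary of its negative cluster would lower the energy. For $p$ near 1, a site is unsafe with probability at most

$$\sum_{\ell\ge4}\ell\,3^\ell\,2^\ell(1-p)^{\ell/2}\le C(1-p)^2.$$

Take periodic states supported on these ground states, pass to a local limit, and apply the ergodic theorem to the safe sites. For other $p$ the bound is trivial after enlarging $C$. ∎

At $T=0$, ordered states therefore exist throughout the region $p<p_c(h,\omega)$, $h\le2J$, where the effective field theory finds none. This includes the symmetric spin glass $p=1/2$. In (a) and (b) the order is carried by rare regions, and $c(p)$ is very small. Unlike Ref. [5], the argument controls the signs of the frozen spins and the contribution of all other spins, which is what gives $Q\neq0$.

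For $h<2J$ these states also give long-lived order at $T>0$. Modify Eq. (2) so that spins with $E_i\ne0$ always align with $E_i$. The proof of Theorem 1 applies unchanged to this modified dynamics. Start the true and modified dynamics from the resulting ordered state, with the same clocks. Their rules differ only for marks within $\zeta=\exp[-2(2J-h)/k_BT]$ of 0 or 1. By Eq. (3), the two processes disagree at a given site at time $t\le\zeta^{-1/4}$ with probability at most

$$2\zeta t(2n+1)^2+(e/3)^n\le C\zeta^{1/4},\qquad n=\lceil12\zeta^{-1/4}\rceil .$$

The magnetization thus follows that of the ordered state, within $C\zeta^{1/4}$, up to time $\exp[(2J-h)/2k_BT]$.

**Amplitudes above $2J$.** Fix $h_0>2J$ and let $h\ge h_0$. Each period contains a *positive stage*, in which $H\ge(h_0+2J)/2$, and a *negative stage*, in which $H\le-(h_0+2J)/2$. Both have length

$$\tau=\frac P\pi\arccos\frac{h_0+2J}{2h_0}.$$

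Shift the time origin so that positive stages end at multiples of $P$.

Put $\eta=\exp[-(h_0-2J)/k_BT]$, with $\eta=0$ at $T=0$. We only need the case $\eta<1/4$. Call a ring *regular* if $\eta<u<1-\eta$. If one term of $E_i$ is positive, then $E_i\ge-2J$, and similarly for the opposite sign. Eq. (2) then gives the following rule.

(R) *At a regular ring in a stage of sign $\sigma$, the spin $S_i$ becomes $\sigma$ whenever $J_{ij}S_j$ has sign $\sigma$ for at least one neighbor $j$.*

A *seed* is a plaquette $i_1i_2i_3i_4$ whose only negative bond is $i_4i_1$. We call $i_2$ its *anchor*.

**Lemma 1.** *Suppose that, in some subinterval of a positive stage, the only rings on a seed are regular rings at $i_1,i_2,i_3,i_2$, in this order. Then $S_{i_2}=S_{i_3}=+1$ afterwards, whatever the initial spins.*

*Proof.* The spin $S_{i_4}$ does not change. If it is positive, (R) makes $i_3$ positive and then $i_2$. If it is negative, (R) makes $i_1$ positive through the negative bond. Then $i_2$ and $i_3$ follow, and $i_2$ stays positive at the last ring. ∎

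**Lemma 2.** *Let $V$ and $W$ be disjoint finite sets, with every site of $W$ connected to $V$ through $W$. Suppose that all spins of $V$ are positive at a multiple of $P$. There is an event of probability*

$$\big[(1-2\eta)\,\tau\,e^{-P|V\cup W|}\big]^{|W|}, \tag{9}$$

*depending only on the clocks of $V\cup W$ during the next $|W|$ periods, on which $V$ is unchanged and $W$ takes values determined by the couplings alone.*

*Proof.* Order $W$ so that its $m$th site $i$ has a neighbor $j$ in $V$ or earlier in $W$. In the $m$th period, require exactly one ring in $V\cup W$: a regular ring at $i$, in the stage with the sign of $J_{ij}S_j$. By induction this sign is known in advance, and (R) assigns it to $S_i$. ∎

**Theorem 2.** *Let $T=0$, $h>2J$, $\omega>0$ and $0<p<1$. On $\mathbb Z^2$, from any initial configuration, every spin almost surely flips infinitely often. Every large torus has exactly one periodic state. It attracts all initial conditions and has $Q_i=0$ for all $i$.*

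*Proof.* Take $h_0=h$. Seeds exist almost surely. Consider a finite connected set containing a seed. Lemmas 1 and 2 give an event of positive probability, lasting a fixed number of periods, that forces this set into a definite configuration. Its image under Eq. (5) forces the opposite configuration. Both events occur infinitely often, which proves the first claim.

On a torus, take the set to be the whole lattice. The chain observed at multiples of $P$ then satisfies Doeblin's condition, which gives uniqueness and convergence. ∎

By Theorems 1 and 2, a large finite lattice at $T=0$ has several periodic states exactly when $h\le2J$, for all $0<p<1$ and all $\omega$. Uniqueness on finite lattices does not exclude order on the infinite one, so a further argument is needed there.

**Theorem 3.** *Fix $h_0>2J$ and $0<\kappa<1/2$. There is $\omega_0>0$ such that, if*

$$h\ge h_0,\qquad\omega\le\omega_0,\qquad\omega^{2-\kappa}\le1-p\le\omega^{1/2+\kappa},\qquad0\le k_BT\le J\omega, \tag{10}$$

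*then the model on $\mathbb Z^2$ has exactly one periodic state. It attracts every initial condition and satisfies $\langle S_i\rangle_{t+P/2}=-\langle S_i\rangle_t$. In particular, $Q_i=0$ for all $i$.*

The difficulty is that rare regions without seeds, or cut off by negative bonds, can remember their initial state for many periods. We use a multiscale scheme of the kind that Klein used for contact processes in random environments [17]. Here the dynamics is not monotone, and at $T=0$ a site cannot forget its state on its own. Lemmas 1 and 2 replace these two ingredients.

Below, $c$ and $C$ are positive constants depending only on $h_0/J$ and $\kappa$, and $P$ is large. Eq. (10) gives $\eta\le e^{-cP}$.

A *history* in a space-time box is a trajectory that obeys Eq. (2) inside the box, with arbitrary initial values and arbitrary time-dependent boundary values. All histories use the same clocks. An event *fixes* a set of spins at time $t$ if, on that event, all histories agree there at time $t$.

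A *discrepancy path* is a piece of a backward path along which two histories differ. If two histories differ just after a ring, they differ at some neighbor just before it. A discrepancy can therefore always be traced backward until it leaves the box.

A *scale* is a pair $(L,D)$, where $D$ is a multiple of $P$. Its *cells* are the points $x\in L\mathbb Z^2$. For $s\in D\mathbb Z$, let $X(x,s)$ be the event that some two histories in $\Lambda_{3L}(x)\times[s,s+2D]$ have a discrepancy path that starts in $\Lambda_L(x)$ and either leaves $\Lambda_{2L}(x)$ or stays in it for a time $D$. Its probability $\delta(x)$ does not depend on $s$.

**Lemma 3.** *Let $L'\ge30(N+1)L$ be a multiple of $L$, and let $x'\in L'\mathbb Z^2$. Assume the following about the cells in $\Lambda_{2L'+2L}(x')$.*

*(i) Apart from at most $N$ bad cells, all have $\delta(x)\le\delta$, where $(5L'/L)^2\delta\le1/2$.*

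*(ii) Some event of probability at least $q$, depending on the clocks in $\Lambda_{3L'}(x')\times[-D_*,0]$, fixes at time 0 all spins within distance $3L$ of the bad cells. Here $D_*$ is a multiple of $D$.*

*For $A\ge1$, put $D'=2(D_*+2D)\lceil2A/q\rceil$. Then, at the scale $(L',D')$,*

$$\delta'(x')\le2e^{-A}+\Big(\frac{5L'}L\Big)^2\frac{2D'}D\big(26\,\delta^{1/507}\big)^n,\qquad n=\Big\lfloor\frac{L'}{4(N+1)L}\Big\rfloor. \tag{11}$$

*Proof.* Take the time window to be $[0,2D']$, and call the cells that are not bad *good*.

First consider a path that stays in $\Lambda_{2L'}(x')$ for a time $D'$. It spans $[D'/2,D']$ or $[D',3D'/2]$. Cut each of these intervals into $\lceil2A/q\rceil$ slabs of the form $[s-D_*,s+2D]$. Call a slab *closed* if the event of (ii) occurs in $[s-D_*,s]$ and no good cell has $X(x,s)$. These two requirements involve disjoint times. Slabs are therefore closed independently, each with probability at least $q/2$.

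No discrepancy path spans a closed slab. To see this, follow such a path from time $s+2D$ back to time $s$, assigning each of its points to a nearest cell. Its first cell must be bad, since otherwise $X(x,s)$ would occur there. If it visits a good cell, the first such cell $x$ is adjacent to a bad one. The path cannot subsequently leave $\Lambda_{2L}(x)$, because $X(x,s)$ fails. In either case the path is within $3L$ of a bad cell at time $s$, where the spins are fixed. This is a contradiction. Such paths therefore contribute at most $2(1-q/2)^{\lceil2A/q\rceil}\le2e^{-A}$.

Now consider a path from $\Lambda_{L'}(x')$ that leaves $\Lambda_{2L'}(x')$. Divide the region between these squares into $N+1$ concentric frames of equal width. One frame contains no bad cell, and the path crosses its middle third, whose width is at least $10L$.

To each point $(i,t)$ of this crossing, assign a nearest cell $x$ and the time $s=\max\{0,D\lceil t/D\rceil-2D\}$. The cell is good. The event $X(x,s)$ occurs, because the path goes on to leave the frame, and either $s=0$ or a time $D$ is available to it within $[s,s+2D]$.

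Successive pairs $(x,s)$ are equal or are neighbors in a three-dimensional grid with 26 neighbors per point. They contain a self-avoiding chain of $n$ pairs. There are at most $(5L'/L)^2(2D'/D)\,26^n$ such chains. The box of each pair overlaps at most $13^2\cdot3=507$ boxes, counting itself. Each chain thus contains at least $n/507$ independent events, which gives the second term of Eq. (11). ∎

*Proof of Theorem 3.* We apply Lemma 3 once to deal with small defects, and then repeatedly to deal with larger ones.

*Step 1: the initial scale.* Call a site *reachable* if a path of at most $\tau/4$ positive bonds joins it to the anchor of a seed. All sites on such a path, and on its seed, are then reachable.

A reachable site is positive at the end of a given positive stage, in all histories, if three conditions hold:

- The sequence of Lemma 1 occurs in one of the unit intervals of the first half of the stage.
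- The sites of the path ring in order during the second half.
- All rings on the path and the seed during the stage are regular.

Indeed, by (R) the sites $i_2$ and $i_3$ keep each other positive, and every further site of the path becomes and stays positive.

The first condition fails with probability at most $e^{-c\tau}$, since the unit intervals are independent trials. The second fails with probability at most $e^{-c\tau}$, since it asks for at most $\tau/4$ successive rings in time $\tau/2$. The third fails with probability at most $C\tau^2\eta$. So this *spreading event* has probability at least $1-e^{-cP}$. It involves only the clocks of reachable sites within distance $\tau/4+2$.

Set $L_0=\lceil100P\rceil$ and $D_0=2P$. By Eq. (3), some path from $\Lambda_{L_0}(x)$ leaves $\Lambda_{2L_0}(x)$ within a given window with probability at most $(2L_0+1)^22^{-L_0}$. A path that lasts $2P$ passes through the end of a complete positive stage. Hence

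$$\delta_0(x)\le e^{-cP}\quad\text{if all sites of }\Lambda_{2L_0}(x)\text{ are reachable.} \tag{12}$$

*Step 2: the first renormalization.* Set $L_1=L_0\lceil P^\kappa\rceil$.

The ends of any bond are joined by four edge-disjoint paths, of lengths 1, 3, 3 and 9. For the bond from $(0,0)$ to $(1,0)$, the longest passes through $(-1,0)$, $(-1,2)$, $(2,2)$ and $(2,0)$. Call the bond *cut* if each of the four paths contains a negative bond. This has probability at most $81(1-p)^4\le CP^{-2-4\kappa}$.

The expected number of cut bonds in $\Lambda_{3L_1}(x)$ is thus at most $CP^{-2\kappa}$. In any set of bonds, a fixed fraction have independent cut events. The probability of more than $N_0$ cut bonds is therefore at most $(CP^{-2\kappa})^{cN_0}$ for large $N_0$. Choose $N_0=N_0(\kappa)$ so that this is at most $L_1^{-16}/2$.

Put $\ell=\lceil P^{1-\kappa/4}\rceil$. A given $\ell\times\ell$ square has no seed with probability at most $\exp[-c(1-p)\ell^2]\le\exp(-cP^{\kappa/2})$.

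Call $x\in L_1\mathbb Z^2$ *1-good* if $\Lambda_{3L_1}(x)$ contains at most $N_0$ cut bonds and every $\ell\times\ell$ square in it contains a seed. This fails with probability at most $L_1^{-16}$.

Let $x$ be 1-good, and let $W$ be the set of unreachable sites of $\Lambda=\Lambda_{5L_1/2}(x)$. We claim that $|W|\le N_0^2$.

Call a row or column of $\Lambda_{3L_1}(x)$ *clean* if it contains no cut bond. Suppose that $i\in\Lambda$ lies in a clean row. Among $N_0+1$ squares of side $\ell$ stacked above $i$, one has only clean rows, and it contains a seed. Go along the row of $i$ to the nearest clean column, along that column to the row of the anchor, and along that row to the anchor. This route has length at most $C\ell$ and uses no cut bond. Replacing each of its bonds by a path of at most nine positive bonds shows that $i$ is reachable, because $\ell/\tau\to0$. The same holds for a site in a clean column, and the claim follows.

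By Eq. (12), hypothesis (i) of Lemma 3 holds with $N=25N_0^2$ and $\delta=e^{-cP}$.

For (ii), let $V$ be the set of neighbors of $W$ in $\Lambda\setminus W$, and proceed in three parts.

- In the first period, require the spreading events of all sites of $\Lambda\setminus W$. This has probability at least $1/2$ and makes $V$ positive.
- Next, use Lemma 2 to fix $W$.
- In one last period, require that $W$ has no rings and that the spreading events occur again. These two requirements involve different clocks.

All of $\Lambda$ is now fixed. We may take $q=e^{-CP}$ and $D_*=(N_0^2+2)D_0$.

With $A=P$, Lemma 3 defines $D_1$ with $D_1/D_0\le e^{CP}$, and $n\ge cP^\kappa$. Eq. (11) gives, for every 1-good $x$,

$$\delta_1(x)\le2e^{-P}+\exp(CP-cP^{1+\kappa})\le L_1^{-20}. \tag{13}$$

*Step 3: all further scales.* For $k\ge1$, set $L_{k+1}=L_k^8$. Call $x\in L_{k+1}\mathbb Z^2$ *$(k+1)$-good* if the scale-$k$ cells $y$ in $\Lambda_{2L_{k+1}+2L_k}(x)$ satisfy two conditions:

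- Every $\Lambda_{L_k}(y)$ contains a seed.
- There are no 65 cells, at mutual distances at least $9L_k$, that all fail to be $k$-good.

Whether $y$ is $k$-good depends only on the bonds in $\Lambda_{4L_k}(y)$. Let $\rho_k$ be the probability that a cell is not $k$-good. Since $(1-p)L_k^2\ge cL_k^\kappa$,

$$\rho_{k+1}\le(25L_k^{14}\rho_k)^{65}+25L_k^{14}\exp(-cL_k^\kappa).$$

Starting from $\rho_1\le L_1^{-16}$, induction gives $\rho_k\le L_k^{-16}$ for all $k$.

Assume that $k$-good cells have $\delta_k\le L_k^{-20}$, and let $x$ be $(k+1)$-good. Then (i) holds with $N=64\cdot17^2$ and $\delta=L_k^{-20}$.

The union of the squares $\Lambda_{3L_k}$ around the bad cells has at most $CL_k^2$ sites, and each of its components contains a seed. Apply Lemma 1 to one seed in each component, and then Lemma 2 to the remaining sites. This gives (ii) with $D_*=\lceil CL_k^2\rceil D_k$ and $q=\exp(-CL_k^5)$, where we used $P\le L_k$ in Eq. (9).

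With $A=L_k$, Lemma 3 defines $D_{k+1}$ with $D_{k+1}/D_k\le\exp(CL_k^5)$, and $n\ge cL_k^7$. Therefore

$$\delta_{k+1}(x)\le2e^{-L_k}+\exp(CL_k^5-cL_k^7)\le L_{k+1}^{-20}. \tag{14}$$

*Step 4: uniqueness.* By the Borel–Cantelli lemma, the origin is almost surely $k$-good for all large $k$. Given $t$, choose $s\in D_k\mathbb Z$ with $s+D_k\le t\le s+2D_k$. If two trajectories started before $t-2D_k$ differ somewhere in $\Lambda_{L_k}(0)$ at time $t$, then $X(0,s)$ occurs at scale $k$. This has probability at most $L_k^{-20}$.

As in coupling from the past [18], the law at time $t$ therefore converges, as the starting time tends to $-\infty$, to a limit $\mu_t$ independent of the initial condition. This limit is a periodic state. The same bound shows that it is the only one and that it attracts every initial condition. Its symmetry follows from Eq. (5). ∎

Theorems 1 and 3 together locate a DPT on the infinite lattice. Fix any $h_0>2J$ and take $p$ sufficiently close to 1. Choose any frequency allowed by Eq. (10), for example $\omega=1-p$. At $T=0$ there is a state with $Q\ge1-C(1-p)^2$ for every $h\le2J$, while for every $h\ge h_0$ the only periodic state is symmetric. The critical amplitude thus lies in $[2J,h_0]$.

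For $p=1$, by contrast, the two uniform states are absorbing at $T=0$ up to $h=4J$. At these frequencies, an arbitrarily small density of antiferromagnetic bonds brings the critical amplitude down to about half that value.

## 4. Concluding Remarks

We have studied the driven ±J model directly from its Glauber dynamics. At zero temperature, $h=2J$ is the exact boundary for the existence of frozen spins, and for the multiplicity of periodic states on large finite lattices, at every $0<p<1$ and every frequency. Up to this amplitude, ordered states exist on the infinite lattice at all these concentrations. Above it, in the range of Eq. (10), the infinite system has a unique symmetric state. The amplitude singled out in Ref. [14] is thereby confirmed, while its lower bound $5/6$ on the concentration does not hold for the existence of ordered states at $T=0$.

The results have three limitations. First, the ordered states are prepared from ground states, and we have not shown that a saturated initial configuration leads to one. Second, at $T>0$ we proved only an exponentially long lifetime of the order. Permanent order, reentrance and the order of the transition at positive temperature remain open. Third, uniqueness on the infinite lattice is established only in the range of Eq. (10).

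Heuristically, the lower end of that range, $1-p\sim\omega^2$, is where the area swept by a growing domain in one stage contains about one seed. We expect order to persist above $2J$ when the negative bonds are much rarer than this, but we have no proof.
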